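\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\roi}{\mathcal O}
\newcommand{\CH}{C\!H}
\newcommand{\BS}{B\!S}
\newcommand{\into}{\hookrightarrow}
\newcommand{\xto}{\xrightarrow}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title{Zero cycles on desingularisations via singularity categories}
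\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of M.~Morrow's theorem on the Bloch--Srinivas conjecture, which compares zero cycles on a singular variety with the relative $K$-theory of a desingularisation. Pro cdh-descent is replaced by one observation: modulo perfect complexes, direct image along the desingularisation factors through restriction to a thickening of the exceptional fibre.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
Let $X$ be an integral variety of dimension $d$ over a field $k$, and $\pi:X'\to X$ a proper birational morphism with $X'$ smooth. Fix a closed subscheme $E\into X'$ covering the exceptional set; this means that, writing $Y:=\pi(E)_{\mathrm{red}}$, the morphism $\pi$ identifies $X'\setminus E$ with $U:=X\setminus Y$. The closed points of $U$ generate subgroups $F^dK_0(X',rE)$ and $F^dK_0(X,rY)$ of the $K$-groups relative to the $r^{\mathrm{th}}$ thickenings of $E$ and $Y$, and the smooth closed points of $X$ generate $F^dK_0(X)\subseteq K_0(X)$. The conjecture of S.~Bloch and V.~Srinivas \cite{Sr85}, as formulated by M.~Morrow \cite{Mo}, predicts that for $r\gg1$ the rule $[x]\mapsto[x]$ defines an isomorphism
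\[\BS_r:F^dK_0(X',rE)\longrightarrow F^dK_0(X).\]

A.~Krishna and Srinivas \cite{KS} settled the case of normal surfaces, and Krishna \cite{Kr06,Kr10} that of isolated Cohen--Macaulay singularities in characteristic zero. Non-isolated singularities were first treated in \cite[Thm.~0.1]{Mo}. Our purpose is to give a simpler proof of that theorem, which we state with its original numbering:

\begin{theorem}\label{main}
Assume that $X$ is quasi-projective and $\codim(X,Y)\ge2$. Then, for $r\gg1$, the homomorphism $\BS_r$ exists and is surjective, and its kernel is
\begin{enumerate}\itemsep0pt
\item[\rm(i)] killed by $(d-1)!$;
\item[\rm(ii,\,iii)] zero if $X$ is projective and $k$ is algebraically closed, of any characteristic;
\item[\rm(iv)] zero if $X$ is affine and $k$ is algebraically closed;
\item[\rm(v)] finite if $k$ is algebraically closed and has strong resolution of singularities, in which case the groups $F^dK_0(X',rE)$ stabilise;
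\item[\rm(vi)] zero if $Y$ is finite;
\item[\rm(vii)] zero if the cycle class map $\CH_0(X)\to F^dK_0(X)$ is an isomorphism.
\end{enumerate}
\end{theorem}

The hypotheses in \cite{Mo} are stronger. There $k$ is always infinite and perfect with strong resolution, (iii) requires $d\le\operatorname{char}k$, and (v) requires $X_\sing$ to lie in an affine open. The heart of the matter is the next result, which for such fields is \cite[Thms.~0.2 \& 1.7]{Mo}:

\begin{theorem}\label{technical}
Let $k$, $X$, $\pi$, $E$ be arbitrary as in the first paragraph.
\begin{enumerate}\itemsep0pt
\item The homomorphism $\BS_r$ exists for $r\gg1$.
\item It is an isomorphism for $r\gg1$ if and only if $F^dK_0(X,sY)\to F^dK_0(X)$ is an isomorphism for $s\gg1$, if and only if the latter holds for all $s\ge1$.
\end{enumerate}
\end{theorem}

Morrow deduces this from his pro cdh-descent theorem \cite{MoPro}, which rests on resolution of singularities and on the comparison of $K$-theory with (topological) cyclic homology. M.~Kerz, F.~Strunk and G.~Tamme \cite{KST} later proved pro cdh-descent for Noetherian schemes, using derived blow-ups, pro-excision and flattening; see \cite{KeST} for a further extension. Their theorem gives Theorem \ref{technical} over any field, by the shortest route previously known to us. It also underlies the work of R.~Gupta and Krishna \cite{GuK} on the conjecture.

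We neither use nor reprove pro-descent or pro-excision. Instead we construct a map $K(X',rE)\to K(X)$ outright. The direct image of a perfect complex on $X'$ need not be perfect, and its failure to be so is an object of the singularity category $\Sg(X)$. In Section \ref{sec_direct} we show that this object depends functorially on the restriction of the complex to $rE$, for one fixed $r$. Thus there is a commutative square
\[\xymatrix{\Perf(X')\ar[r]\ar[d]_{\pi_*}&\Perf(rE)\ar[d]\\ D^b(X)\ar[r]&\Sg(X),}\]
and the desired map is obtained by applying $K$-theory and taking horizontal fibres. The starting point is an argument of D.~Orlov \cite[Prop.~2.7]{Or}, by which every object of a singularity category is a summand of one supported on the singular locus; we apply it to the graph of $\pi$. To pass from $K(X)$ to $K(X,sY)$ we use the double of $X$ along $sY$, a device applied to zero cycles by F.~Binda and Krishna \cite{BK}.

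In Section \ref{sec_cycles} we deduce the two theorems. The passage from Theorem \ref{technical} to Theorem \ref{main} goes through the Levine--Weibel Chow group, as in \cite{Mo}, and we likewise quote a moving lemma and the Roitman-type torsion theorems. Another input of \cite{Mo} is M.~Levine's Riemann--Roch theorem for singular varieties, which long remained unpublished (see now \cite{Le26}). We give a short proof of the case needed.

Finally, part (v) is proved in \cite[Cor.~1.15]{Mo} only when $(d-1)!$ is invertible in $k$, although it is announced without this restriction. Section \ref{sec_torsion} supplies the general case. It is not needed for any case which is proved in \cite{Mo}.

\subsection*{Notation, conventions, etc.}
Varieties are schemes of finite type over $k$, and curves are integral. If $Z\into W$ has ideal $\mathcal I$, then $rZ$ has ideal $\mathcal I^r$. We write $Z_0(W)$ for the group of zero cycles, $W_\sing$ for the non-smooth locus, and $A[n]$ for the $n$-torsion of an abelian group $A$. Strong resolution, which is used only in Section \ref{sec_torsion}, is meant in Hironaka's sense: given a dense smooth open in an integral projective variety, some blow-up centred outside this open is smooth, with the complement of the open a strict normal crossing divisor.

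We regard the categories $\Perf(W)\subseteq D^b(W)$ of perfect and of bounded coherent complexes as stable $\infty$-categories. Functors between them are derived, and $K$-theory is non-connective. The spectrum $K(W,Z)$ is the fibre of $K(W)\to K(Z)$. For a smooth closed point $x\in W\setminus Z$, the composite $\Perf(x)\to\Perf(W)\to\Perf(Z)$ is the zero functor. Its null-homotopies form a contractible space, so there is a canonical map $K(x)\to K(W,Z)$. The image of $1$ is the cycle class $[x]$.

\section{Direct images in relative $K$-theory}\label{sec_direct}

\subsection{Review of singularity categories}
The \emph{singularity category} $\Sg(S)$ of a variety $S$ will mean the idempotent completion of $D^b(S)/\Perf(S)$. The localisation theorem \cite[\S9]{BGT} gives a fibre sequence
\begin{equation}\label{loc}
K(S)\longrightarrow K(D^b(S))\longrightarrow K(\Sg(S)).
\end{equation}
We need three standard facts about perfect complexes on a variety $W$.
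\begin{enumerate}
\item[(P1)] If $G$ is a coherent sheaf supported on a closed subset $\Gamma$, then for every $m$ there is a morphism $L\to G$, with $L$ perfect and supported on $\Gamma$, whose cone has cohomology in degrees $\le-m$ \cite[Tag 08ES]{St}.
\item[(P2)] If $q:W\to S$ is flat and $L$ is perfect with support proper over $S$, then $q_*L$ is perfect \cite[Tag 08EV]{St}.
\item[(P3)] If $i:Z\into W$ is a closed embedding, then $i^*\Perf(W)$ generates $\Perf(Z)$ as a thick subcategory. Indeed, $i_*$ is conservative, so $i^*$ takes compact generators of the quasi-coherent derived category to compact generators; now apply \cite[Thms.~2.1.2 \& 3.1.1]{BvdB}.
\end{enumerate}
From now on we omit direct images along closed embeddings from the notation. The following form of the Artin--Rees lemma is well known (cf.~\cite[\S2]{Or}).

\begin{lemma}\label{AR}
Let $Z\into W$ be a closed embedding of varieties with ideal $\mathcal I$, and let $u:F\to N$ be a morphism in $D^b(W)$, where $F$ is a coherent sheaf.
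\begin{enumerate}\itemsep0pt
\item If $u$ vanishes on $W\setminus Z$, then it factors through $F\to F/\mathcal I^aF$ for some $a\ge1$.
\item If $F$ and $N$ are given as objects of $D^b(Z)$, then $u$ comes from a morphism $F\to N$ in $D^b(rZ)$ for $r\gg1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j$ be the inclusion of $W\setminus Z$. If $J$ is an injective quasi-coherent sheaf, then so are $j^*J$ and the subsheaf $\Gamma_ZJ$ of sections supported on $Z$, and $0\to\Gamma_ZJ\to J\to j_*j^*J\to0$ is split exact \cite[II.7]{RD}.

(i) Represent $u$ by a chain map $F\to J^\bullet$ to an injective resolution of $N$. A null-homotopy of $j^*u$ is a map $F\to j_*j^*J^{-1}$, which lifts to $J^{-1}$. Subtracting the boundary of the lift, we may suppose that $u$ lands in $\Gamma_ZJ^0$. Its image is coherent, hence killed by a power of $\mathcal I$.

(ii) Represent $N$ by a bounded complex of coherent sheaves on $Z$. Embed it quasi-isomorphically in a bounded below complex $J^\bullet$ of injective sheaves on $W$ supported on $Z$, and represent $u$ by a chain map $F\to J^\bullet$. The complex $J^\bullet/N$ is acyclic and bounded below, so the image of $F$ in it lies in a bounded, acyclic, coherent subcomplex $Q$: take $Q^0$ to be this image, and $Q^{n-1}$ to be a coherent subsheaf mapping onto the cycles of $Q^n$, for $n\le0$. The preimage $N'\subseteq J^\bullet$ of $Q$ is killed by some $\mathcal I^r$, and $F\to N'\xleftarrow{\simeq}N$ is the required morphism.
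\end{proof}

\subsection{The direct image}

\begin{theorem}\label{push}
Let $f:T\to S$ be a proper morphism of varieties, and $E\into T$ a closed subscheme such that $f(T\setminus E)$ lies in the smooth locus of $S$. Then, for $r\gg1$:
\begin{enumerate}\itemsep0pt
\item the functor $f_*:\Perf(T)\to\Sg(S)$ is equivalent to $\Psi\circ i^*$ for some exact functor $\Psi:\Perf(rE)\to\Sg(S)$, where $i:rE\into T$ is the inclusion;
\item there is a map $K(T,rE)\to K(S)$ taking $[x]$ to $[f_*k(x)]$ for every smooth closed point $x\in T\setminus E$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $W:=T\times_kS$, with projections $p:W\to T$ and $q:W\to S$, and let $G$ be the structure sheaf of the graph $\Gamma$ of $f$. (If $S$ is not separated, replace $W$ by an open subscheme in which $\Gamma$ is closed.) Put $W_r:=p^{-1}(rE)$, and let $\mathcal I$ be the ideal of $W_1$. Since $k$ is a field, $W$ and all the $W_r$ are flat over $S$.

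A complex $M\in D^b(W)$ supported on $\Gamma$ defines an exact functor
\[\Phi(M):\Perf(T)\to\Sg(S),\qquad P\mapsto q_*(p^*P\otimes M),\]
and $\Phi(G)=f_*$. In the same way, a complex $M\in D^b(W_r)$ supported on $\Gamma$ defines $\Phi_r(M):\Perf(rE)\to\Sg(S)$. Both constructions are exact in $M$, and the projection formula gives $\Phi_r(M)\circ i^*\simeq\Phi(M)$, naturally in $M$. By (P2), $\Phi(M)=0$ if $M$ is perfect on $W$. By (P2) and the projection formula, $\Phi_r(M)=0$ if $M$ is a perfect complex on $W_a$ for some $a\le r$.

\emph{Step 1: $f_*$ is a retract of a functor which factors through a thickening.} Apply (P1) with $m>\dim S+\dim W$, obtaining a triangle
\[L\longrightarrow G\xto{\ c\ }C.\]
Outside $W_1$, the graph is a section of $p$ along which $p$ is smooth. So there $G$ is perfect, of Tor-amplitude in $[-\dim S,0]$, and
\[\Hom_{W\setminus W_1}(G,C)=H^0(W\setminus W_1,G^\vee\otimes C)=0,\]
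because $G^\vee\otimes C$ has cohomology in degrees $<-\dim W$. By Lemma \ref{AR}(i), $c$ factors for some $a$ as
\[G\xto{\ g\ }G_a:=G/\mathcal I^aG\xto{\ h\ }C.\]
Since $\Phi(L)=0$, the map $\Phi(c)$ is invertible. Therefore
\[\alpha:=\Phi(g):f_*\to\Phi(G_a),\qquad\beta:=\Phi(c)^{-1}\Phi(h):\Phi(G_a)\to f_*\]
satisfy $\beta\alpha\simeq\mathrm{id}$.

\emph{Step 2: the projector $\alpha\beta$ is defined on a larger thickening.} By adjunction, $L\to G_a$ corresponds to a morphism $L|_{W_a}\to G_a$ in $D^b(W_a)$. Let $c_a:G_a\to C_a$ be its cone, formed in $D^b(W_a)$. On $W$ we obtain a morphism of triangles
\[\xymatrix{L\ar[r]\ar[d]&G\ar[r]^c\ar[d]^g&C\ar[d]^{g'}\\ L|_{W_a}\ar[r]&G_a\ar[r]^{c_a}&C_a.}\]
By Lemma \ref{AR}(ii), $g'h:G_a\to C_a$ comes from a morphism $u$ in $D^b(W_r)$ for $r\gg a$. Since $\Phi_r(L|_{W_a})=0$, we may define an endomorphism
\[e:=\Phi_r(c_a)^{-1}\Phi_r(u)\]
of $\Phi_r(G_a)$. On composing with $i^*$ it becomes
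\[\Phi(c_a)^{-1}\Phi(g')\Phi(h)\simeq\Phi(g)\Phi(c)^{-1}\Phi(h)=\alpha\beta.\]

\emph{Step 3: the functor $\Psi$.} Form the exact functor
\[\Psi:=\colim\big(\Phi_r(G_a)\xto{e}\Phi_r(G_a)\xto{e}\cdots\big):\Perf(rE)\longrightarrow\Ind\Sg(S).\]
Then $\Psi\circ i^*$ is the colimit of $\Phi(G_a)\xto{\beta}f_*\xto{\alpha}\Phi(G_a)\xto{\beta}f_*\to\cdots$, which is $f_*$ because $\beta\alpha\simeq\mathrm{id}$. In particular, $\Psi$ carries $i^*\Perf(T)$ into $\Sg(S)$. As $\Sg(S)$ is thick in $\Ind\Sg(S)$, it follows from (P3) that $\Psi$ carries all of $\Perf(rE)$ into $\Sg(S)$. This proves (i).

\emph{Step 4: $K$-theory.} By (i) we have a morphism of arrows
\[\big(\Perf(T)\to\Perf(rE)\big)\longrightarrow\big(D^b(S)\to\Sg(S)\big).\]
Applying $K$ and taking fibres gives $K(T,rE)\to K(S)$, by (\ref{loc}). The class $[x]$ is defined by a morphism from the arrow $(\Perf(x)\to0)$ to the left side. A morphism from this arrow to the right side is determined, up to contractible choice, by the underlying functor $\Perf(x)\to D^b(S)$. So the composite agrees with the morphism which passes through $(\Perf(S)\to0)$ by direct image along $x\to S$. Hence $[x]$ is sent to $[f_*k(x)]$.
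\end{proof}

\section{Zero cycles of desingularisations}\label{sec_cycles}

\subsection{Review of the Levine--Weibel Chow group}\label{sec_LW}
This subsection is needed for Theorem \ref{main}, but not for Theorem \ref{technical}.

For a closed subset $Z$ of a variety $V$, let $\CH_0(V;Z)$ be the quotient of $Z_0(V\setminus Z)$ by the divisors of rational functions on closed curves of $V$ which miss $Z$. Taking norms shows that a proper morphism $p:V'\to V$ induces $p_*:\CH_0(V';p^{-1}Z)\to\CH_0(V;Z)$.

Throughout the subsection, $X$ is integral and quasi-projective of dimension $d\ge2$, and $Y\supseteq X_\sing$ is a closed subset of codimension $\ge2$. The Levine--Weibel Chow group is $\CH_0(X):=\CH_0(X;X_\sing)$. The moving lemma (\cite[p.~113]{LW}; see \cite[\S2.2]{GhK} for arbitrary fields) states that
\begin{equation}\label{moving}
\CH_0(X;Y)\xto{\ \simeq\ }\CH_0(X).
\end{equation}
In particular $\CH_0(X)$ is unchanged by normalisation.

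Coherent sheaves on a closed curve $C$ missing $Y$ are perfect on $X$, and principal divisors vanish in $G_0(C)$. So there is a surjective cycle class map $\CH_0(X)\to F^dK_0(X)$, whose kernel we denote by $\Lambda(X)$. Over infinite fields, the next result is a case of Levine's theorem \cite{Le26}. Because general curves miss $Y$, Grothendieck's classical splitting argument suffices to prove it.

\begin{proposition}\label{RR}
The group $\Lambda(X)$ is killed by $(d-1)!$.
\end{proposition}
\begin{proof}
\emph{Intersections of line bundles.} Let $V$ be an $n$-dimensional, integral, quasi-projective variety over $X$ in which the preimage $Y_V$ of $Y$ has codimension $\ge2$. Call a finite family of Cartier divisors \emph{general} if the intersection of any $j$ of their supports has dimension $\le n-j$ and meets $Y_V$ in dimension $\le n-j-2$ (negative dimension meaning empty). A general family can be extended by a divisor in any given class, since the new support need only avoid finitely many points.

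For a general family the zero cycle $D_1\cdots D_n$ is symmetric and multilinear \cite[\S2.4]{Fu}. Any $n-1$ of the divisors meet in curves missing $Y_V$, so the class of this cycle in $\CH_0(V;Y_V)$ depends only on the linear equivalence class of the remaining divisor. Two general families in the same classes can be compared, one divisor at a time, with a third which is general with respect to each. We thus obtain a homomorphism
\[\Sym^n\Pic(V)\longrightarrow\CH_0(V;Y_V).\]
Let $A(V)$ be the quotient of the graded ring $\Sym^*\Pic(V)$ in which a homogeneous element is zero if it pairs to zero with every element of complementary degree. It vanishes in degrees $>n$.

\emph{Chern classes.} Let $\mathcal E$ be a vector bundle of rank $m+1$ on $V$, with projective bundle of quotients $p:\mathbb P(\mathcal E)\to V$, and put $\xi:=\roi(1)$. Pulling back general families from $V$ shows, for $\alpha\in\Sym^{n+m-j}\Pic(V)$, that
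\begin{equation}\label{proj}
p_*(\xi^j\alpha)=0\ \text{ if }j<m,\qquad p_*(\xi^j\alpha)=\alpha\ \text{ if }j=m.
\end{equation}
Suppose that $\mathcal E$ has a full flag with graded pieces $L_0,\dots,L_m$. It determines a chain of projective subbundles, ending with the empty one, each a divisor of class $\xi-L_i$ in its predecessor. Restricting to these in turn gives $\prod_i(\xi-L_i)=0$ in $A(\mathbb P(\mathcal E))$. Dividing $\xi^{m+j}$ by this polynomial and using (\ref{proj}), we find
\[p_*(\xi^{m+j}\alpha)=h_j(L_0,\dots,L_m)\,\alpha\qquad(\alpha\in\Sym^{n-j}\Pic(V)),\]
where $h_j$ is the complete symmetric polynomial. Hence the $h_j(L_0,\dots,L_m)\in A(V)$ are independent of the flag, and so is $c(\mathcal E):=\prod_i(1+L_i)\in A(V)^\times$. It follows that $c$ is multiplicative in short exact sequences of bundles admitting full flags.

\emph{The class of a point.} Let $z=\sum n_xx\in Z_0(X\setminus Y)$ vanish in $K_0(X)$. Let $\sigma:V\to X$ be the blow-up of its support, with exceptional divisors $F_x\cong\mathbb P^{d-1}_{k(x)}$, and put $\ell_x:=\roi_V(-F_x)$. The class $\sigma^*[x]=\sum_i(-1)^i[\Omega^i_{F_x}(i)]$ \cite[VII, \S3]{SGA6} is that of a $k(x)$-rational point of $F_x$, which is $-([\ell_x]-1)^d$. Therefore
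\[\sum\nolimits_xn_x([\ell_x]-1)^d=0\quad\text{in }K_0(V).\]
This relation follows from finitely many short exact sequences of vector bundles. Choose a tower of projective bundles $P\to V$ on which all their terms acquire full flags, and apply $c$. Taking logarithms verifies the identity of power series
\[\prod_{j=0}^d(1+jt)^{(-1)^{d-j}\binom dj}=1+(-1)^{d-1}(d-1)!\,t^d+\cdots,\]
so we obtain $(d-1)!\sum n_x\ell_x^d=0$ in $A(P)$. By (\ref{proj}), applied at each stage of the tower, the same holds in $\CH_0(V;Y_V)$. Since $\sigma_*(\ell_x^d)=-x$, we conclude that $(d-1)!\,z=0$ in $\CH_0(X;Y)$.
\end{proof}

We quote the following analogues of Roitman's theorem. Here $\Alb(X)$ is the abelian variety which is universal for rational maps from $X$. It is a birational invariant, and the Albanese map is defined on the smooth locus.

\begin{theorem}[Levine, Srinivas, Krishna--Srinivas]\label{Roitman}
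Assume that $k$ is algebraically closed and $X$ is normal.
\begin{enumerate}\itemsep0pt
\item If $X$ is projective, then the torsion subgroup of $\CH_0(X)$ injects into $\Alb(X)(k)$.
\item If $X$ is affine and $d\ge3$, then $\CH_0(X)$ is torsion-free.
\end{enumerate}
\end{theorem}
\begin{proof}
For torsion prime to the characteristic these are \cite{Le85} and \cite[Thm.~2.6]{Le87} respectively. For the remaining torsion see \cite{KS} and \cite{Sr89} respectively.
\end{proof}

\begin{corollary}\label{injective}
If $k$ is algebraically closed and $X$ is projective or affine, then $\Lambda(X)=0$.
\end{corollary}
\begin{proof}
By Proposition \ref{RR}, $\Lambda(X)$ is torsion, and is zero if $d=2$. We apply Theorem \ref{Roitman} to the normalisation of $X$. This settles the affine case. In the projective case we must check that a cycle $z=\sum n_xx$ vanishing in $K_0(X)$ is killed by the Albanese map $a$. Pull back to the closure of the graph of $a$ and push forward to the smooth variety $\Alb(X)$; this gives $\sum n_x[a(x)]=0$ in $K_0(\Alb(X))$. Now take the Fourier--Mukai transform with respect to the Poincar\'e bundle $\mathcal P$, followed by the determinant. We find that $\bigotimes\mathcal P_{a(x)}^{\otimes n_x}$ is trivial on the dual abelian variety, i.e., $\sum n_xa(x)=0$.
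\end{proof}

\subsection{The Bloch--Srinivas conjecture}
Let $\pi:X'\to X$, $E$, $Y$, $U$ be as in the first paragraph of the Introduction. Denote by
\[R,\quad R_s,\quad R'_r\ \subseteq\ Z_0(U)\]
the groups of cycles vanishing in $K_0(X)$, $K_0(X,sY)$, $K_0(X',rE)$ respectively. The $R_s$ and the $R'_r$ form descending chains, and $R_s\subseteq R$.

\begin{theorem}\label{cofinal}
Each $R'_r$ contains some $R_s$, and each $R_s$ contains some $R'_r$.
\end{theorem}
\begin{proof}
The first assertion follows by pulling back, since $\pi$ maps $rE$ into $sY$ for $s\gg r$.

For the second, let $S:=\Spec_X(\roi_X\times_{\roi_{sY}}\roi_X)$ be the union of two copies $X_+,X_-$ of $X$ glued along $sY$. The proper morphism $X'\to X_+\into S$ identifies $X'\setminus E$ with the smooth open subscheme $S\setminus X_-$. For $r\gg1$ we therefore have maps
\[K_0(X',rE)\longrightarrow K_0(S)\longleftarrow K_0(S,X_-)\longrightarrow K_0(X_+,sY),\]
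the first given by Theorem \ref{push} and the last by restriction. All three respect the classes of closed points of $U$. The middle one is injective, because $S$ retracts onto $X_-$. So $R'_r\subseteq R_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{technical}]
For $r\gg1$ we have $R'_r\subseteq R_1\subseteq R$, which is (i). The maps $\BS_r$ and $F^dK_0(X,sY)\to F^dK_0(X)$ all have the same image, and their kernels are $R/R'_r$ and $R/R_s$. By Theorem \ref{cofinal}, if $R'_r=R$ for $r\gg1$ then $R_s=R$ for all $s$; and if $R_s=R$ for $s\gg1$ then $R'_r=R$ for $r\gg1$. This is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $d\le1$, then $Y$ is empty and there is nothing to prove. So let $d\ge2$ and $r\gg1$. A closed curve $C$ of $X$ missing $Y$ is also a closed curve of $X'$ missing $E$, and $Z_0(C)\to K_0(X',rE)$ factors through $G_0(C)$. Using (\ref{moving}), the cycle class map of $X$ therefore factors as
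\[\CH_0(X)\cong\CH_0(X;Y)\twoheadrightarrow F^dK_0(X',rE)\xto{\ \BS_r\ }F^dK_0(X).\]
Hence $\BS_r$ is surjective, and its kernel $R/R'_r$ is a quotient of $\Lambda(X)$. Part (vii) is now immediate, (i) follows from Proposition \ref{RR}, and (ii)--(iv) follow from Corollary \ref{injective}.

For (v) it suffices that $\CH_0(X)[n]$ be finite for $n=(d-1)!$. Indeed, $\Lambda(X)$ is then finite, so the descending chain $R'_r$ has bounded index in $R$ and stabilises. In the situation of \cite[Cor.~1.15]{Mo}, where $X_\sing$ lies in an affine open and $n$ is invertible in $k$, this finiteness is the theorem of L.~Barbieri Viale \cite[Thm.~A]{BV} used there. In general it is Proposition \ref{finite} below.

For (vi) it suffices, by Theorem \ref{cofinal}, to show that $R=R_s$ for all $s$; compare \cite[Lem.~3.1]{Kr06}. The determinant gives a map of exact sequences
\[\xymatrix{K_1(X)\ar[r]\ar@{->>}[d]&K_1(sY)\ar[r]^-\partial\ar[d]^\cong&K_0(X,sY)\ar[d]\\ \roi(X)^\times\ar[r]&\roi(sY)^\times\ar[r]&\Pic(X,sY),}\]
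whose middle arrow is bijective because $sY$ is Artinian. If $z\in R$, then $[z]=\partial t$ for some $t$. The determinant of $[z]$ comes from $H^1_{|z|}(X,\roi_X^\times)$, which vanishes because $|z|$ consists of smooth points of codimension $\ge2$. So $t$ lifts to $K_1(X)$, whence $[z]=0$.
\end{proof}

\section{Torsion zero cycles on quasi-projective varieties}\label{sec_torsion}
It remains to remove the two restrictions in Barbieri Viale's theorem. We do so by comparison with a suitable compactification.

\begin{proposition}\label{finite}
Let $k$ be algebraically closed with strong resolution of singularities, and $X$ as in Section \ref{sec_LW}. Then $\CH_0(X)[n]$ is finite for every $n\ge1$.
\end{proposition}
\begin{proof}
We may assume that $X$ is normal; write $U$ for its smooth locus. Choose a normal projective compactification $X_0$ whose boundary is the support of an effective Cartier divisor. Let $\rho:V\to X_0$ be the blow-up of an ideal $\mathcal J$, trivial on $U$, such that $V$ is smooth and $V\setminus U$ is a strict normal crossing divisor. Write this divisor as $B+D$, where $B$ is the reduced preimage of $X_0\setminus X$. Let $b$ be the number of connected components of $B$, and $g:=\dim\Alb(X)$. It is enough to show that every finite subgroup $H\subseteq\CH_0(X)[n]$ has order at most $n^{2g+b}$.

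Represent the elements of $H$ by cycles $z_i$, and write each $nz_i$ as a sum of principal divisors on closed curves $C_j$ of $X$ lying in $U$. The closures $\overline C_j\subseteq V$ can meet $D$ only at points of $B$. Blowing up such a point replaces $B$ by its preimage and $D$ by its strict transform. This preserves $b$ and the properties of $\rho$, and lowers $\sum_j\overline C_j\cdot D$. So we may suppose that the $\overline C_j$ miss $D$. By the normal crossing condition, $B\setminus D$ also has $b$ connected components.

Write $\mathcal J\roi_V=\roi_V(-B'-D')$, with $B'$ and $D'$ supported on $B$ and $D$. Let $\overline X$ be the normalised blow-up of $X_0$ in the ideal $\mathcal J':=R^0\rho_*\roi_V(-B')\supseteq\mathcal J$; it contains $X$ as an open subscheme. On $V\setminus D$ the ideals $\mathcal J$ and $\mathcal J'$ generate the same invertible ideal. This gives a morphism from $V\setminus D$ to the open subscheme of $\overline X$ where $\mathcal J\roi_{\overline X}=\mathcal J'\roi_{\overline X}$, and that open subscheme maps back to $V$. So $V\setminus D\to\overline X$ is birational and injective, hence an open embedding by Zariski's main theorem.

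Put $A:=\CH_0(\overline X)$, and let $M\subseteq A$ be generated by the closed points of $B\setminus D$. Restriction gives a map $A/M\to\CH_0(X)$. The $\overline C_j$ are complete curves in the smooth locus of $\overline X$, so $nz_i\in M$. Thus
\[|H|\le|(A/M)[n]|\le|A[n]|\cdot|M/nM|,\]
and $|A[n]|\le n^{2g}$ by Theorem \ref{Roitman}(i).

Any two closed points in a connected component of $B\setminus D$ are joined by a chain of curves. So to prove $|M/nM|\le n^b$ it suffices to show, for a smooth curve $C$ mapping to $B\setminus D$, that the degree zero cycles of $C$ have divisible image in $A$. Let $\overline C=C\cup\Sigma$ be the smooth completion. By Theorem \ref{push} for $\overline C\to\overline X$, the map $Z_0(C)\to K_0(\overline X)$ factors through $K_0(\overline C,r\Sigma)$ for some $r$. The divisor of a function $t\equiv1$ mod $r\Sigma$ vanishes in the latter group, being the boundary of a lift of $t$ to $K_1(\overline C\setminus|\operatorname{div}t|,r\Sigma)$. As $A\subseteq K_0(\overline X)$ by Corollary \ref{injective}, the image in question is a quotient of $J(k)$, where $J$ is the generalised Jacobian of $\overline C$ with modulus $r\Sigma$.

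In characteristic zero $J(k)$ is divisible. In positive characteristic the unipotent radical of $J$ consists of torsion points and maps to zero in $\Alb(X)$, hence to zero in $A$ by Theorem \ref{Roitman}(i). The quotient of $J$ by this radical is semi-abelian, so its group of points is again divisible.
\end{proof}

\end{document}
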